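# Coarse Homotopy Theory of Cones via Approaching Maps

Claude

*Autonomous unpublished manuscript*

**Table of Notation**

| Symbol | Meaning |
|---|---|
| $cX$, $p$, $\omega$ | Euclidean cone, height projection, standard ray over $x_0$ |
| $\lvert\mathcal U_h\rvert$ | Nerve of a cover of $X$ by balls of radius $2^{-h}$ |
| $P$, $B$ | $K\times I^n$ and $K\times\partial I^n$, where $I=[0,1]$ |
| $P_0$, $Q$, $\kappa$, $\lambda$ | Core, collar, collapse map and collar coordinate of $P$ |
| $N_h$ | Neighbourhoods of $X$ in a Banach space $L$ |
| $C_X$, $M_X$ | Closed convex hull of $X$, and $(C_X\times I)\setminus(X\times\{0\})$ |

## 1 Introduction

### 1.1 Part I

The Euclidean cone turns the small scales of a compact metric space into large ones. If $X$ lies isometrically in a Banach space $L$, its cone is
$$cX=\{(tx,t)\mid x\in X,\ t\ge 1\}\subset L\times\mathbb R .$$
Rays over points at distance $\varepsilon$ stay close until height about $1/\varepsilon$. One therefore expects coarse invariants of $cX$ to see $X$ through finer and finer polyhedral approximations.

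We consider the coarse homotopy groups $\pi_n^c(cX,\omega)$, where $\omega$ is the ray over a point $x_0$. Norouzizadeh [Nor] studied them for spheres. Mitchener, Norouzizadeh and Schick [MNS] identified them with $\pi_n(X,x_0)$ when $X$ is a finite simplicial complex. The general case is the following theorem of Lange [Lan, Section 3].

**Theorem** (Theorem 3.1). *For every pointed compact metric space $(X,x_0)$ and every $n\ge0$ there is a short exact sequence*
$$0\to{\varprojlim_h}^1\pi_{n+1}(|\mathcal U_h|,x_0)\to\pi_n^c(cX,\omega)\to\varprojlim_h\pi_n(|\mathcal U_h|,x_0)\to0,$$
*of groups if $n\geq1$ and of pointed sets if $n=0$.*

Lange's proof, the only one we know of, replaces $cX$ by a metrised mapping telescope of the nerves. It develops simplicial approximation for maps into this telescope, and passes through Lipschitz homotopy groups and change of base ray homomorphisms. We give a short proof which needs none of these.

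A coarse map into $cX$ consists of a direction in $X$ and a height. We discard the height and average the direction over unit balls. This gives a continuous map into $L$ which approaches $X$ at infinity. Conversely, any such approaching map comes from a coarse map once it is run slowly enough. We prove this converse with arbitrary prescribed boundary values (Lemma 3.3), so that a single lemma handles representatives, homotopies and base rays. The remainder is elementary topology, and it treats all $n\ge 0$ together.

The ingredients have a history.

- Making maps coarse by radial shrinking goes back to Higson and Roe [HR]. It is used in [Mit], [MNS] and throughout [Lan].
- Our collar is the usual device for moving a base point, which [Lan] uses for base rays.
- Trading almost continuous maps for continuous maps into neighbourhoods is familiar from intrinsic descriptions of shape [San].
- Approaching groups are due to Christie [Chr] and Quigley [Qui]. Their $\varprojlim^1$ sequence is classical, and our proof of it follows the outline in [Mel, §1.B].

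### 1.2 Part II

The same comparison gives Lange's two results on maps between cones.

**Theorem** (Theorem 4.1). *There is a fully faithful functor $\mathcal F:\mathbf{StrongShape}\to\mathbf{hCoarse}$ with $\mathcal F(W,X)=cX$. In particular, $cX$ and $cY$ are coarsely homotopy equivalent if and only if $X$ and $Y$ are strong shape equivalent.*

Lange [Lan, Section 8] constructs a full functor, proves the second assertion, and conjectures that his functor is faithful.

**Theorem** (Theorem 5.1). *If $X$ and $Y$ are connected and have finite shape dimension, then a coarse map $cX\to cY$ inducing bijections on all coarse homotopy groups is a coarse homotopy equivalence.*

This last theorem, from [Lan, Section 7], is deduced here from Melikhov's Whitehead theorem in Steenrod homotopy. The proofs of the first two theorems use only textbook facts, and no result of [Lan] is used anywhere.

# Part I. Coarse Homotopy Groups

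## 2 Definitions and setup

### 2.1 Cones of compact metric spaces

A map of metric spaces is *controlled* if for each $R$ it sends pairs at distance at most $R$ to pairs at uniformly bounded distance. It is *coarse* if, in addition, preimages of bounded sets are bounded. Coarse maps need not be continuous.

Let $K$ be a compact metric space. We write the point $(tk,t)\in cK$ as $(k,t)$, so that $cK=K\times[1,\infty)$ as a topological space, and put $p(k,t)=t$. Since $tk-t'k'=t(k-k')+(t-t')k'$, the distance in $cK$ agrees up to a constant factor with
$$|t-t'|+t\,d(k,k').\tag{1}$$
Limits *at infinity* are taken as $t\to\infty$, uniformly in $k$. We write a map into $cX$ as $(u,r)$, with *direction* $u$ and *height* $r$.

For $n\ge0$ put $P=K\times I^n$ and $B=K\times\partial I^n$. Divide $I^n$ into the concentric closed cube of half the side length and the closed collar around it. This gives $P=P_0\cup Q$.

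Let $\kappa:P\to P$ dilate the small cube onto $I^n$ and project the collar radially onto $\partial I^n$. Let $\lambda:P\to I$ be $0$ on $P_0$, $1$ on $B$, and linear along the radii of the collar. Both maps are Lipschitz, $\kappa(Q)=B$, and $\kappa$ fixes $B$. We write $c\kappa(w,t)=(\kappa(w),t)$. If $n=0$, then $B=Q=\emptyset$, $\kappa=\mathrm{id}$ and $\lambda=0$.

**Lemma 2.1.**

1. *A map $(u,r):cK\to cX$ is coarse if and only if $r$ is coarse and, for each $R$, the product $r(z)\,d(u(z),u(z'))$ is bounded over pairs with $d(z,z')\le R$. In that case $(u,r')$ is coarse for every coarse $r':cK\to[1,\infty)$ with $r'\le 2r$.*
2. *If $r,r':cK\to[1,\infty)$ are coarse and $\mu:K\to I$ is Lipschitz, then $(1-\mu)r+\mu r'$ is coarse.*
3. *A map on $cP$ is coarse if it is coarse on $cP_0$ and on $cQ$. A map on $cB$ is coarse if it is coarse on $c(K\times A)$ for each facet $A$ of $I^n$.*

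*Proof.* Point 1 is a restatement of (1).

For point 2, a controlled function $r$ is $O(t)$, since $(k,t)$ is joined to the bounded slice $t=1$ by at most $t$ steps of bounded length. Hence $|\mu(k)-\mu(k')|\,r(k,t)\le \mathrm{const}\cdot t\,d(k,k')$, and $\mu r$ is controlled. So the convex combination is controlled. It tends to infinity because it is at least $\min(r,r')$.

For point 3, take points $(k,v,t)$ and $(k',v',t')$ at distance at most $R$ in two different pieces. If the pieces are opposite facets, then $t$ and $t'$ are bounded in terms of $R$. Otherwise there is a $v''$ in both pieces with $|v-v''|\le|v-v'|$. For core and collar, choose it on the segment $vv'$. For adjacent facets, replace one coordinate of $v$ by that of $v'$. Then $(k,v'',t)$ is within bounded distance of both points. So the map is controlled, and the condition on preimages is clear. ∎

### 2.2 Coarse homotopy groups

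A *coarse homotopy* between maps $cK\to cX$ is a coarse map $c(K\times I)\to cX$ which restricts to them at the two ends.

The definition in [MNS] and [Lan] allows any cylinder $\{(z,s)\mid 0\le s\le \ell(z)\}$ with $\ell\geq 1$ controlled. It gives the same relation. Indeed, $c(K\times I)$ is bi-Lipschitz equivalent to the cylinder for $\ell=p$, and it maps coarsely to every other cylinder by $(z,s)\mapsto(z,s\ell(z))$, by the proof of Lemma 2.1(2).

For a coarse ray $\tau:[1,\infty)\to cX$, the set $\pi_n^c(cX,\tau)$ consists of the coarse maps $cI^n\to cX$ equal to $\tau p$ on $c\partial I^n$, modulo coarse homotopy rel $c\partial I^n$. For $n\ge1$ it is a group under concatenation in the first coordinate. For $n=0$ it is pointed by $[\tau]$. The standard ray is $\omega(t)=(x_0,t)$.

## 3 Proof of the $\varprojlim^1$ sequence

Choose maximal $2^{-h-1}$-separated sets $Z_h\subset X$ containing $x_0$. Let $\mathcal U_h$ be the cover of $X$ by the open balls of radius $2^{-h}$ about the points of $Z_h$. Its nerve $|\mathcal U_h|$ has vertex set $Z_h$. Let $\phi:|\mathcal U_{h+1}|\to|\mathcal U_h|$ be simplicial refinement maps fixing $x_0$. These covers are cofinal, so $\varprojlim\pi_n(|\mathcal U_h|,x_0)$ is the Čech group $\check\pi_n(X,x_0)$.

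For a tower of groups $G_h$ with bonding maps $\iota$, the pointed set $\varprojlim^1G_h$ is $\prod G_h$ modulo $(a_h)\sim(g_h^{-1}a_h\,\iota g_{h+1})$. It is an abelian group when the $G_h$ are abelian.

**Theorem 3.1.** *Let $X$ be a compact metric space, $x_0\in X$ and $n\ge0$. There are maps*
$${\varprojlim_h}^1\pi_{n+1}(|\mathcal U_h|,x_0)\xrightarrow{\ a\ }\pi_n^c(cX,\omega)\xrightarrow{\ b\ }\check\pi_n(X,x_0)$$
*such that $a$ is injective, $b$ is surjective, and the image of $a$ is the preimage of the base point under $b$. For $n\ge1$ they are homomorphisms.*

### 3.1 Geometric setup

A continuous map $g:cK\to L$ is *approaching* if $\operatorname{dist}(g,X)\to0$ at infinity. Homotopies of such maps are approaching maps on $c(K\times I)$.

A *smoothing* of a coarse map $(u,r):cK\to cX$ is a continuous $g:cK\to L$ with $\|g-u\|\to0$ at infinity. Every smoothing is approaching.

**Lemma 3.2** (Smoothing). *Every coarse map $F:cP\to cX$ has a smoothing. It can be chosen to extend any given smoothing $g_B$ of $F|_{cB}$.*

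*Proof.* Write $F=(u,r)$. Take a locally finite partition of unity $(\varphi_i)$ on $cP$ subordinate to unit balls about points $z_i$, and put $g=\sum_i\varphi_i\,u(z_i)$. By Lemma 2.1(1),
$$\|g(z)-u(z)\|\le\mathrm{const}/r(z)\to0 .$$
To extend $g_B$, add to $g$ the function which is $\lambda\cdot(g_B-g)\circ c\kappa$ on $cQ$ and $0$ on $cP_0$. This correction is continuous and tends to $0$ at infinity. ∎

**Lemma 3.3** (Lifting). *Let $g:cP\to L$ be approaching, and suppose that $g|_{cB}$ is a smoothing of a coarse map $f:cB\to cX$. Then $f$ extends to a coarse map $F:cP\to cX$ which has a smoothing homotopic to $g$ rel $cB$.*

*Proof.* Write $f=(u,r)$. Define $U:cP\to X$ to be $u$ on $cB$, and elsewhere let $U(z)$ be a point of $X$ nearest to $g(z)$. Then $\|U-g\|\to0$ at infinity.

**Step 1: slowing down.** Choose $1=T_1<T_2<\dots$ tending to infinity such that, for $j\ge2$,
$$\|U-g\|\le1/j\quad\text{and}\quad r\ge j\qquad\text{at all heights}\ \ge T_j .\tag{2}$$
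The condition on $r$ concerns only $cB$. By uniform continuity there are $\delta_j>0$ such that $\|g(w,t)-g(w',t')\|\le1/j$ whenever $t,t'\le T_{j+2}$ and $d(w,w')+|t-t'|\le\delta_j$.

For a sequence $1=t_1<t_2<\dots$, let $\sigma$ and $\rho$ be the piecewise linear functions with
$$\sigma(t_j)=T_j,\qquad\rho(t_j)=j .$$
Take the gaps of the sequence so large that $\sigma$ is $1$-Lipschitz and, for all $j\ge2$,
$$t_j-t_{j-1}\ge j,\qquad t_j\ge j/\delta_j,\qquad \sigma\text{ has slope}\le\delta_j/j\text{ on }[t_{j-1},t_{j+2}].$$
This imposes only finitely many lower bounds on each gap. Both $\sigma$ and $\rho$ are coarse, and $\sigma(t)\le t$.

We claim that
$$V(w,t)=\big(U(w,\sigma(t)),\,\rho(t)\big)$$
is coarse. Suppose that $|t-t'|+t\,d(w,w')\le R$ and $t\in[t_j,t_{j+1}]$, with $j\ge\max(R,3)$. Then $t'\in[t_{j-1},t_{j+2}]$ and
$$d(w,w')+|\sigma(t)-\sigma(t')|\le R\,\delta_j/j\le\delta_j .$$
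By (2), the directions of $V(w,t)$ and $V(w',t')$ are at distance at most $3/(j-1)$, while $\rho(t)\le j+1$. The product is at most $6$. For the finitely many smaller $j$ the product is bounded, because $X$ is bounded. The claim follows from Lemma 2.1(1).

**Step 2: restoring the boundary values.** Define $S:cP\to cP$ by
$$S(w,t)=\big(\kappa(w),\ (1-\lambda(w))\,\sigma(t)+\lambda(w)\,t\big).$$
Its height lies between $\sigma(t)$ and $t$, so $S$ is coarse by Lemma 2.1(1) and (2). It is continuous, fixes $cB$, and maps $cQ$ into $cB$. Put
$$F=(US,\bar r),\qquad \bar r=\begin{cases}\rho&\text{on }cP_0,\\ (1-\lambda)\rho+\lambda\cdot rS&\text{on }cQ.\end{cases}$$
The two formulas agree where both apply, and $F=f$ on $cB$.

On $cP_0$ we have $F=V\circ c\kappa$, which is coarse. On $cQ$, the map $fS=(US,rS)$ is coarse, and $\bar r$ is coarse by Lemma 2.1(2). If $t\in[t_j,t_{j+1}]$, then $S(w,t)$ has height at least $T_j$, so
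$$\rho(t)\le j+1\le2\,rS(w,t).$$
Hence $\bar r\le2\,rS$, and $F$ is coarse on $cQ$ by Lemma 2.1(1). By Lemma 2.1(3), $F$ is coarse.

Finally, $gS$ is a smoothing of $F$. The straight-line homotopy from $S$ to the identity, in the coordinates $I^n\times[1,\infty)$, fixes $cB$ and has height at least $\sigma(t)$. Composing it with $g$ gives a homotopy from $gS$ to $g$ rel $cB$. ∎

### 3.2 Isomorphism to approaching groups

**Proposition 3.4.** *Let $f_B:cB\to cX$ be coarse, with smoothing $g_B$. Taking smoothings gives a bijection*
$$\frac{\{\text{coarse maps }cP\to cX\text{ extending }f_B\}}{\text{coarse homotopy rel }cB}\ \longrightarrow\ \frac{\{\text{approaching maps }cP\to L\text{ extending }g_B\}}{\text{homotopy rel }cB}.$$

*Proof.* Let $F_0,F_1$ be coarse extensions of $f_B$, with smoothings $g_0,g_1$ extending $g_B$. Consider $P\times I=K\times I^{n+1}$ and $B'=K\times\partial I^{n+1}$. Define $f'$ on $cB'$ by using $F_0,F_1$ at the two ends and $f_B$ on the sides. It is coarse by Lemma 2.1(3). The maps $g_0,g_1,g_B$ assemble to a smoothing $g'$ of $f'$.

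Now $F_0\simeq F_1$ rel $cB$ means that $f'$ has a coarse extension to $c(P\times I)$. Likewise $g_0\simeq g_1$ rel $cB$ means that $g'$ has an approaching extension. These conditions are equivalent by Lemmas 3.2 and 3.3, applied to $P\times I$. So the map is well defined and injective. It is surjective by Lemma 3.3. ∎

Translate $X$ so that $x_0=0$. The *approaching group* $\pi_n^a(X)$ consists of the approaching maps $cI^n\to L$ which vanish on $c\partial I^n$, modulo homotopy rel $c\partial I^n$. Its product is concatenation.

Apply Proposition 3.4 with $K$ a point, $f_B=\omega p$ and $g_B=0$. A concatenation of smoothings is a smoothing of the concatenation, so we obtain an isomorphism of groups, or of pointed sets if $n=0$:
$$\pi_n^c(cX,\omega)\cong\pi_n^a(X).\tag{3}$$

### 3.3 The $\varprojlim^1$ sequence

Let $N_1=L$, and for $h\ge2$ let $N_h$ be the open $2^{-h}$-neighbourhood of $X$ in $L$. All homotopy groups of the $N_h$ are based at $0$.

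**Lemma 3.5.** *There is a sequence*
$${\varprojlim}^1\pi_{n+1}(N_h)\xrightarrow{a}\pi_n^a(X)\xrightarrow{b}\varprojlim\pi_n(N_h)$$
*with the properties listed in Theorem 3.1.*

*Proof.* Let $E_h$ be the space of continuous maps $(I^n,\partial I^n)\to(N_h,0)$, with the uniform metric and base point $0$. Then $\pi_0(E_h)=\pi_n(N_h)$ and $\pi_1(E_h)=\pi_{n+1}(N_h)$. A representative of $\pi_n^a(X)$ is a path $\gamma:[1,\infty)\to E_1$ which eventually stays in each $E_h$.

Call $\gamma$ *tight* if $\gamma[h,\infty)\subset E_h$ for all $h$. Any representative, and any homotopy of representatives, becomes tight after precomposition with a sufficiently fast continuous function $T(t)\ge t$. The straight line from $t$ to $T(t)$ gives a homotopy from $\gamma$ to $\gamma T$, which is tight if $\gamma$ is. Hence $\pi_n^a(X)$ is the set of tight paths modulo tight homotopy.

Put $b[\gamma]=([\gamma(h)])_h\in\varprojlim\pi_0(E_h)$. This map is surjective: given a compatible sequence of components, choose a point $\gamma(h)$ in each and join $\gamma(h)$ to $\gamma(h+1)$ inside $E_h$.

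A sequence of based loops $\ell_h$ in $E_h$ defines a tight path which traverses $\ell_h$ during $[h,h+1]$. Its image under $b$ is trivial. Conversely, suppose that $b[\gamma]$ is trivial, and choose paths $q_h$ in $E_h$ from $\gamma(h)$ to $0$. The paths $q_h$, $\gamma|_{[h,h+1]}$ and $q_{h+1}$ map three sides of the square $[h,h+1]\times I$ into $E_h$. Retracting each square onto these sides gives a tight homotopy from $\gamma$ to a sequence of loops.

A tight homotopy between two sequences of loops $(\ell_h)$ and $(\ell'_h)$ restricts to a loop $q_h$ in $E_h$ on each $\{h\}\times I$. Its squares show that
$$[\ell_h']=[q_h]^{-1}[\ell_h][q_{h+1}]\quad\text{in }\pi_1(E_h).$$
Conversely, loops $q_h$ satisfying these equations allow us to fill in all the squares. This is exactly the relation defining $\varprojlim^1$. We obtain an injection $a$ whose image is the preimage of the base point.

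For $n\ge1$, the product in $\pi_n^a(X)$ is pointwise concatenation in the first coordinate of $I^n$. It induces the usual group laws on $\pi_n(N_h)$ and $\pi_{n+1}(N_h)$, so $a$ and $b$ are homomorphisms. ∎

### 3.4 Neighbourhoods and nerves

**Lemma 3.6.** *For $h\ge2$ there are pointed maps $\alpha_h:|\mathcal U_h|\to N_h$ and $\beta_h:N_{h+2}\to|\mathcal U_h|$ such that $\alpha_h\beta_h$ is pointed homotopic to the inclusion and $\beta_h\alpha_{h+2}$ is pointed homotopic to $\phi\phi$.*

*Proof.* Call $x\in X$ a *witness* for $\xi\in|\mathcal U_h|$ if $\|x-z\|<2^{-h}$ for every vertex $z$ with positive coordinate in $\xi$. Every point has a witness, $\phi$ preserves witnesses, and two points with a common witness lie in a common simplex.

Let $\alpha_h$ be the linear extension of $Z_h\subset L$. If $x$ is a witness for $\xi$, then $\|\alpha_h(\xi)-x\|<2^{-h}$, so $\alpha_h$ takes values in $N_h$.

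For $y\in N_{h+2}$, give $z\in Z_h$ the weight
$$\max\big(0,\ 3\cdot2^{-h-2}-\|y-z\|\big),$$
multiplied by $\|y\|$ if $z\ne x_0$. The weights are not all zero, since every point of $X$ is within $2^{-h-1}$ of $Z_h$, and $x_0$ has positive weight at $y=0$. Normalise them to obtain $\beta_h(y)$. Any $x\in X$ with $\|x-y\|<2^{-h-2}$ is a witness for $\beta_h(y)$. So $\beta_h$ is a continuous map into the nerve, and $\beta_h(0)=x_0$.

For such $x$ and $y$, both $y$ and $\alpha_h\beta_h(y)$ lie in the open $2^{-h}$-ball about $x$, which is a convex subset of $N_h$. Also, a witness for $\xi\in|\mathcal U_{h+2}|$ is a witness for both $\beta_h\alpha_{h+2}(\xi)$ and $\phi\phi(\xi)$. So straight lines give both homotopies. ∎

*Proof of Theorem 3.1.* Take homotopy groups of the tower
$$\dots\to N_6\to|\mathcal U_4|\to N_4\to|\mathcal U_2|\to N_2 .$$
By Lemma 3.6, the result shares a cofinal subtower with the tower of the $N_h$, and another with the tower of the $|\mathcal U_h|$. Passing to a cofinal subtower changes neither $\varprojlim$ nor $\varprojlim^1$ [MS, Chapter II, §6]. The theorem follows from (3) and Lemma 3.5. ∎

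# Part II. Relation to Shape Theory

## 4 The functor $\mathcal F$

An object of $\mathbf{StrongShape}$ is a pair $(W,X)$, where $W$ is a compact metrisable absolute retract and $X$ is a nonempty $Z$-set in $W$. We use the standard characterisation of $Z$-sets [Tor]: $X$ is closed, and there is a homotopy $H:W\times I\to W$ with $H_0=\mathrm{id}$ and $H_s(W)\cap X=\emptyset$ for $s>0$.

Morphisms $(W,X)\to(W',Y)$ are proper homotopy classes of continuous proper maps $W\setminus X\to W'\setminus Y$. In $\mathbf{hCoarse}$, morphisms between cones are coarse homotopy classes of coarse maps. For each object, fix any compatible metric on $X$.

**Theorem 4.1.** *There is a fully faithful functor $\mathcal F:\mathbf{StrongShape}\to\mathbf{hCoarse}$ with $\mathcal F(W,X)=cX$. In particular, two objects are isomorphic if and only if their cones are coarsely homotopy equivalent.*

We use Dugundji's theorem [Dug]: a continuous map from a closed subset of a metric space to a convex subset of a normed space extends to the whole space, with values in that convex set.

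The closed convex hull $C_X\subset L$ is compact, so $(C_X\times I,X\times\{0\})$ is an object. Write $M_X$ for its complement. We regard $cX$ as the closed subset $X\times(0,1]$ of $M_X$, via $(x,t)\mapsto(x,1/t)$.

**Lemma 4.2.** *Any two objects $(W,X)$ and $(W',X)$ are isomorphic.*

*Proof.* Give $W$ a metric of diameter at most $1$, and let $H'$ be the homotopy for $W'$. Call a continuous map $W\to W'$ *good* if it is the identity on $X$ and sends $W\setminus X$ into $W'\setminus X$. A good map restricts to a proper map of complements.

Extend $\mathrm{id}_X$ to $\varphi:W\to W'$. Then $w\mapsto H'(\varphi(w),\operatorname{dist}(w,X))$ is good. Any two good maps are joined by a homotopy $\varphi_s$ rel $X$, since $W'$ is an absolute retract. The formula $H'(\varphi_s(w),s(1-s)\operatorname{dist}(w,X))$ joins them through good maps. Hence good maps in the two directions give mutually inverse morphisms. ∎

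Approaching maps make sense on any locally compact $\sigma$-compact metric space $\Omega$, with limits taken outside compact sets. Write $A(\Omega,X)$ for their homotopy classes. We may take all approaching maps and smoothings to have values in $C_X$, because a retraction $L\to C_X$ changes them by an amount tending to $0$.

The next lemma is a form of the classical description of strong shape by approaching maps; compare [KO] and [Mel, §2].

**Lemma 4.3.**

1. *Let $\nu:\Omega\to(0,1]$ be continuous and tend to $0$ at infinity. Projection to $C_X$ is a bijection from the proper homotopy classes of maps $\Omega\to M_X$ to $A(\Omega,X)$, with inverse $g\mapsto(g,\nu)$. The same holds relative to a closed subset on which the prescribed map has second coordinate $\nu$.*
2. *Every approaching map $cX\to C_Y$ extends to an approaching map on $M_X$. Restriction $A(M_X,Y)\to A(cX,Y)$ is a bijection.*

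*Proof.* A proper map $\Omega\to M_X$ is a pair $(g,s)$ avoiding $X\times\{0\}$, with $g$ approaching and $s\to0$. The straight line from $s$ to $\nu$ is a proper homotopy to $(g,\nu)$. This proves point 1.

For point 2, let $J$ be a point or $I$. Let $G:M_X\times J\to C_Y$ be continuous, and approaching on $cX\times J$. Let $\eta(s)$ be the maximum of $\operatorname{dist}(G,Y)$ on $X\times\{s\}\times J$, and put $\eta(0)=0$. Then $\eta$ is continuous, and
$$O=\{(y,s)\in M_X\mid \operatorname{dist}(G(y,s,v),Y)<\eta(s)+s\text{ for all }v\in J\}$$
is an open neighbourhood of $cX$.

Choose $\delta_1>\delta_2>\dots\to0$ such that $(y,s)\in O$ whenever $\operatorname{dist}(y,X)\le\delta_j$ and $s\ge1/(j+1)$. Let $\theta(y)$ be the piecewise linear function of $\operatorname{dist}(y,X)$ which is $0$ at $0$, $1/j$ at $\delta_j$, and $1$ beyond $\delta_1$. The map
$$D(y,s)=(y,\max(s,\theta(y)))$$
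fixes $cX$, is properly homotopic to the identity by a straight line, and sends the complement of a compact set into $O$. Hence $G\circ(D\times\mathrm{id}_J)$ is approaching.

Given an approaching map on $cX$, extend it continuously to $G$ on $M_X$. Then $GD$ is an approaching extension. Given approaching maps $G_0,G_1$ on $M_X$ with homotopic restrictions, extend these maps and the homotopy continuously to $M_X\times I$. We obtain $G_0\simeq G_0D\simeq G_1D\simeq G_1$. ∎

Lemma 4.3 and the case $n=0$ of Proposition 3.4 give bijections
$$[M_X,M_Y]_{\rm proper}\cong A(M_X,Y)\cong A(cX,Y)\cong[cX,cY]_{\rm coarse}.\tag{4}$$

Say that a proper map $\psi=(G,\nu):M_X\to M_Y$ *realises* a coarse map $\mathfrak a:cX\to cY$ if $G|_{cX}$ is a smoothing of $\mathfrak a$ and $\nu(x,s)=s$ on $cX$. Their classes then correspond under (4). Every $\mathfrak a$ can be realised: use Lemma 4.3(2), and take $\nu(y,s)=\min(1,s+\operatorname{dist}(y,X))$.

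**Lemma 4.4.** *Let $\psi=(G,\nu)$ realise $\mathfrak a$, and let $g:cP\to C_X$ be approaching. Suppose that $n=0$, or that $f=\omega p$ and $g=x_0$ on $cB$. Then the construction of Lemma 3.3 can be carried out so that the proper map*
$$\hat F=(gS,1/\bar r):cP\to M_X$$
*has the property that $G\hat F$ is a smoothing of $\mathfrak aF$.*

*Proof.* In both cases $\bar r$ is continuous, so $\hat F$ is continuous and proper. Choose $\varepsilon_j>0$ such that $\|G(y,s)-G(y',s)\|\le1/j$ whenever $\|y-y'\|\le\varepsilon_j$ and $s\ge1/(j+1)$. In (2), require also that $\|U-g\|\le\varepsilon_j$ at heights $\ge T_j$.

On $cP_0$ we then have $\|G\hat F-GF\|\le1/j$ for $t\in[t_j,t_{j+1}]$ and $j\ge2$. On $cQ$ we have $gS=US=x_0$, so $\hat F=F$. Finally, $GF$ differs from the direction of $\mathfrak aF$ by an amount tending to $0$, because the height of $F$ tends to infinity. ∎

*Proof of Theorem 4.1.* Using Lemma 4.2, fix an isomorphism from each object to its model with complement $M_X$. Define $\mathcal F$ on morphisms by (4). It is bijective on morphisms, and the identity realises the identity. It remains to check composition.

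Let $\psi_i=(G_i,\nu_i)$ realise composable coarse maps $\mathfrak a_1:cX\to cY$ and $\mathfrak a_2:cY\to cY'$. Apply Lemma 4.4 to $\psi_2$, with $n=0$, $P=X$ and $g=G_1|_{cX}$. Then $F\simeq\mathfrak a_1$ by Proposition 3.4, and $\hat F$ is properly homotopic to $\psi_1|_{cX}$ by Lemma 4.3(1). Hence $\mathfrak a_2\mathfrak a_1$ is coarsely homotopic to $\mathfrak a_2F$, which has the smoothing
$$G_2\hat F\simeq G_2\psi_1|_{cX}.$$
So (4) sends $[\psi_2\psi_1]$ to $[\mathfrak a_2\mathfrak a_1]$. ∎

## 5 Coarse Whitehead theorem

**Theorem 5.1.** *Let $X$ and $Y$ be connected compact metric spaces of finite shape dimension. Let $\mathfrak a:cX\to cY$ be a coarse map such that $\mathfrak a_*:\pi_n^c(cX,\omega)\to\pi_n^c(cY,\mathfrak a\omega)$ is bijective for all $n\ge0$. Then $\mathfrak a$ is a coarse homotopy equivalence.*

For a proper ray $\gamma$ in a space $M$, define the end homotopy group $\pi_n^e(M,\gamma)$ as in Section 2.2, with continuous proper maps in place of coarse maps. Up to isomorphism, these groups are invariant under proper homotopy equivalences and proper homotopies of the ray.

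By a *telescope* we mean the mapping telescope of an inverse sequence of connected compact polyhedra of bounded dimension, beginning with a point. We use two published results.

**(S1)** If $X$ is connected and has finite shape dimension, then $M_X$ is properly homotopy equivalent to a telescope. Indeed, $X$ is shape equivalent to a finite-dimensional connected compactum [MS, Chapter II, §1]. It is therefore strong shape equivalent to it, and the strong shape of that compactum is represented by a telescope [Mel, §2].

**(S2)** A proper map between telescopes of pointed inverse sequences, which preserves the base ray and induces bijections on $\pi_n^e$ for all $n\ge0$, is a proper homotopy equivalence. This is the Whitehead theorem in Steenrod homotopy [Mel, Theorem 3.6], applied to the inverse limits.

*Proof of Theorem 5.1.* Let $\psi=(G,\nu)$ realise $\mathfrak a$. Then $\psi\omega(t)=(G\omega(t),1/t)$, and $G\omega$ is a smoothing of $\mathfrak a\omega$. Proposition 3.4 and Lemma 4.3(1) give bijections
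$$\pi_n^c(cX,\omega)\cong\pi_n^e(M_X,\omega),\qquad\pi_n^c(cY,\mathfrak a\omega)\cong\pi_n^e(M_Y,\psi\omega).$$
Every class in $\pi_n^c(cX,\omega)$ is represented by a map $F$ as in Lemma 4.4. The first bijection sends $[F]$ to $[\hat F]$, and the second sends $[\mathfrak aF]$ to $[\psi\hat F]$. Thus $\psi$ induces bijections on all $\pi_n^e$.

By (S1) we may replace $M_X$ and $M_Y$ by telescopes. A proper ray in a telescope is properly homotopic to a level-preserving one. Such a ray consists of a point in each polyhedron, together with a path from it to the image of the next point. Homotope the bonding maps along these paths until they are pointed. This preserves the proper homotopy type of the telescope and turns the ray into its base ray.

Do this for $\omega$ and $\psi\omega$. By proper homotopy extension, we may then assume that $\psi$ preserves base rays. By (S2), $\psi$ is a proper homotopy equivalence. By Theorem 4.1, $\mathfrak a$ is a coarse homotopy equivalence. ∎

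## 6 Loose ends

Our functor has the same values on objects as the functor in [Lan]. We have not compared the two on morphisms, where Lange's definition depends on further choices, so faithfulness is asserted only for the functor constructed here. The results of [Lan, Part III] on general proper metric spaces are a separate matter and are not treated.
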